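\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of the nonlinear stability of mKdV breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

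\begin{abstract}
Alejo and Mu\~noz proved that breathers of the modified Korteweg-de Vries equation are orbitally stable in $H^2$, with linear bounds on the error and on the speed of the shifts. We give an elementary proof of this theorem. Breathers solve a \emph{second order} equation whose coefficients involve their cumulative mass, and for any $H^2$ solution the $L^2$ norm of the residual in that equation is constant in time. The Lyapunov functional is thus a perfect square, and there are no negative eigenvalues to count. The proof uses neither B\"acklund transformations nor scattering theory.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the focusing modified Korteweg-de Vries (mKdV) equation
\be\label{mKdV}
u_t+(u_{xx}+u^3)_x=0,\qquad (t,x)\in\R^2.
\ee
Computations are lighter in terms of $q:=u/\sqrt2$, which solves
\be\label{q}
q_t+(q_{xx}+2q^3)_x=0.
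\ee

We take for granted two classical facts. First, the Cauchy problem is globally well-posed in $H^k(\R)$ for each integer $k\geq1$ (Kenig-Ponce-Vega \cite{KPV}): data in $H^k$ give a solution in $C(\R;H^k)$, which depends continuously on the data on bounded time intervals. Second, the functionals
\be\label{MEF}
M[q]:=\int_\R q^2,\qquad E[q]:=\int_\R (q_x^2-q^4),\qquad F[q]:=\int_\R (q_{xx}^2-10q^2q_x^2+2q^6)
\ee
are constant along smooth solutions (Miura-Gardner-Kruskal \cite{MGK}), and hence, by approximation, along $H^2$ solutions. The first two are the \emph{mass} and the \emph{energy}.

\medskip

The model for our argument is a folklore identity for \emph{solitons}. For $f\in L^1(\R)$, let
\[
\partial^{-1}f(x):=\frac12\int_{-\infty}^xf-\frac12\int_x^{+\infty}f .
\]
The \emph{centered cumulative mass} $m=m[q]:=\partial^{-1}(q^2)$ is characterized by
\be\label{m}
m_x=q^2,\qquad m(\pm\infty)=\pm\tfrac12M[q].
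\ee
One integration by parts gives
\be\label{first}
\int_\R(q_x+mq)^2=E[q]+\frac1{12}M[q]^3 .
\ee
The left-hand side is therefore conserved, and it vanishes on the soliton profiles $q=\bt\sech(\bt x)$. We shall see that there is a similar identity, with one more derivative, for the following solutions, found by Wadati \cite{W}.

\begin{defn}
Given scalings $\al,\bt>0$ and shifts $x_1,x_2\in\R$, the corresponding \emph{breather} of \eqref{mKdV} is
\be\label{B}
B_{\al,\bt}(t,x;x_1,x_2):=2\sqrt2\,\partial_x\arctan\Big(\frac{\bt\sin(\al y_1)}{\al\cosh(\bt y_2)}\Big),
\ee
where $y_1:=x+\delta t+x_1$, $y_2:=x+\ga t+x_2$, $\delta:=\al^2-3\bt^2$ and $\ga:=3\al^2-\bt^2$.
\end{defn}

Our purpose is to give a simple proof of the following result. Its quantitative form, which is that of \cite[Theorem 6.1]{AM}, is Theorem \ref{T1} below.

\begin{thm}[Alejo-Mu\~noz \cite{AM}]\label{MT}
For all $\al,\bt>0$, the breather $B_{\al,\bt}$ is stable in $H^2(\R)$ modulo its two shifts.
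\end{thm}

Several proofs are known. In \cite{AM}, the breather is shown by a long explicit computation to be a critical point of
\be\label{H}
\mathcal H:=F+2(\bt^2-\al^2)E+(\al^2+\bt^2)^2M,
\ee
a functional of the type used by Lax \cite{Lax} and Maddocks-Sachs \cite{MS} for KdV. The Hessian is an indefinite operator of order four. Its negative eigenvalues are counted by means of Greenberg's oscillation theory \cite{Gr} and the evaluation of a Wronskian, and the negative direction is then controlled by the mass. This analysis is also used in later work, such as that of Semenov \cite{Se} on sums of solitons and breathers. A second proof \cite{AM2}, valid in $H^1$, inverts two B\"acklund transformations; it passes through complex solitons that blow up, and needs a separate argument near the singular times. Koch and Tataru \cite{KT} obtain the stability of all multisolitons, breathers included, in $H^s$ for $s>-\frac12$, using iterated B\"acklund transformations and trace formulas. Chen and Liu \cite{CL} prove asymptotic stability for data in weighted spaces by inverse scattering. These later papers go beyond Theorem \ref{MT} in directions that we do not pursue.

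\medskip

The present proof runs as follows. Throughout the paper,
\[
\sigma:=\al^2-\bt^2,\qquad \rho:=\al^2+\bt^2,\qquad b:=B_{\al,\bt}/\sqrt2 .
\]
For $q\in H^2(\R)$ and $m=m[q]$, define the \emph{residual}
\be\label{R}
\cR[q]:=q_{xx}+mq_x+\tfrac32q^3+\big(\tfrac12m^2+\sigma\big)q .
\ee
First, $\cR[b]=0$. Second, the linearization of this equation is a system of three first order ODEs, and three solutions are obtained by varying the parameters of $b$. It follows that the residual and the mass control the distance to nearby breathers. Third, the analogue of \eqref{first} is
\be\label{key}
\int_\R\cR[q]^2=F[q]-2\sigma E[q]+\sigma^2M[q]+\frac{\sigma}{12}M[q]^3+\frac1{320}M[q]^5,
\ee
so that a residual which is small at time zero stays small. The fourth order equation, the energy of the breather, the Wronskian and the spectral theory of \cite{AM} are no longer needed.

\medskip

To our knowledge, the equation $\cR[b]=0$, the identity \eqref{key} and their use for stability are new. The other ingredients have known sources. The function $\tau$ of Section \ref{2} and its bilinear identity come from Hirota's method \cite{Hi}. The cumulative mass of the breather and the three directions $b_0,b_1,b_2$ of Section \ref{3} appear in \cite{AM}. From that paper we also keep the scheme, going back to Weinstein \cite{We}, of modulating only the shifts and leaving the remaining direction to the mass. Finally, \eqref{key} can be explained by a nonlocal Lax operator known from the constrained KP hierarchies (see \cite{LTHC} and Remark \ref{Lax}). In that form it is analogous to the use of Lax operators for Benjamin-Ono multisolitons by Sun \cite{Sun} and Badreddine-Killip-Vi\c{s}an \cite{BKV}, and for the Calogero-Moser derivative NLS equation by G\'erard-Lenzmann \cite{GL}.

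\medskip

Sections \ref{2}, \ref{3} and \ref{4} contain the three steps above, in that order, and Section \ref{5} combines them. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R)$. Constants denoted by $K$ depend only on $\al$ and $\bt$.

\section{Nonlinear stationary equation}\label{2}

In this section we obtain the mass of the breather and its equation from one computation.

\begin{prop}\label{stat}
For all $\al,\bt>0$ and $t,x_1,x_2\in\R$,
\be\label{Rb}
M[b]=4\bt\qquad\hbox{and}\qquad\cR[b]=0 .
\ee
\end{prop}

\begin{proof}
Let $\tau:=\al\cosh(\bt y_2)+i\bt\sin(\al y_1)$. Then $\re\tau>0$, and \eqref{B} says that $b=\theta_x$ with $\theta:=2\arg\tau$. Hence
\[
w:=2\tau_x/\tau=m+ib
\]
for a real function $m$, which tends to $\pm2\bt$ as $x\to\pm\infty$. From the definition of $\tau$,
\be\label{tau}
2\tau_{xx}=\rho\bar\tau-\sigma\tau,\qquad
\re(\bar\tau\tau_{xx})=\al^2\bt^2\big(\cosh^2(\bt y_2)-\sin^2(\al y_1)\big)=|\tau_x|^2 .
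\ee
By the second identity, the real part of
\[
2\tau_{xx}/\tau=w_x+\tfrac12w^2=m_x+\tfrac12(m^2-b^2)+i(b_x+mb)
\]
equals $\frac12|w|^2=\frac12(m^2+b^2)$. Thus $m_x=b^2$, which gives $M[b]=4\bt$ and $m=m[b]$. The first identity in \eqref{tau} now reads
\be\label{zeta}
\zeta:=\rho\,\bar\tau/\tau=\sigma+\tfrac12(m^2+b^2)+i(b_x+mb).
\ee
On the other hand, $\zeta_x=\frac12(\bar w-w)\zeta=-ib\zeta$. Taking imaginary parts, we get
\[
(b_x+mb)_x+b\big(\sigma+\tfrac12m^2+\tfrac12b^2\big)=0 .
\]
Since $m_x=b^2$, this is $\cR[b]=0$.
\end{proof}

\begin{rem}
The classical fact that $b$ solves \eqref{q} also follows. Since $\ga=2\sigma+\rho$ and $\delta=2\sigma-\rho$, we have $\tau_t=2\sigma\tau_x+\rho\bar\tau_x$. By \eqref{zeta}, $\theta_t=\ima(2\sigma w+\zeta\bar w)=\cR[b]-b_{xx}-2b^3$, and it remains to differentiate in $x$.
\end{rem}

\section{Linear analysis}\label{3}

We now show that the equations \eqref{Rb} are nondegenerate, except in the directions of the shifts. Two simple observations will be used.

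\smallskip

(i) The function $b$ and its derivatives in $(t,x,x_1,x_2,\al,\bt)$ decay exponentially in $x$, locally uniformly in the other variables, so $b$ depends smoothly on $(t,x_1,x_2,\al,\bt)$ as an element of any $H^k(\R)$. For fixed $\al,\bt$, each profile $b(t,\cdot\,;x_1,x_2)$ is a translate of a member of the \emph{compact} family
\be\label{fam}
b(0,\cdot\,;s,0),\qquad 0\leq s\leq2\pi/\al .
\ee

(ii) The map $\cR:H^2\to L^2$ commutes with translations. Since $\|\partial^{-1}(fg)\|_{L^\infty}\leq\frac12\|f\|\|g\|$ and $H^1\subset L^\infty$, it is a sum of bounded multilinear expressions of degrees $1$, $3$ and $5$. Therefore \eqref{Rb} gives
\be\label{Taylor}
\|\cR[b+z]-\cA z\|+\big|M[b+z]-4\bt-2(z,b)\big|\leq K\|z\|_{H^2}^2\qquad\hbox{if }\|z\|_{H^2}\leq1,
\ee
where $\cA:H^2\to L^2$ is the derivative of $\cR$ at $b$. It depends continuously on $b\in H^2$ in operator norm. Explicitly, with $m=m[b]$,
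\be\label{A}
\cA z=z_{xx}+mz_x+\big(\tfrac92b^2+\tfrac12m^2+\sigma\big)z+2(b_x+mb)\,\partial^{-1}(bz).
\ee

\smallskip

Consider the three directions
\[
b_0:=(\bt\partial_\al+\al\partial_\bt)b,\qquad b_1:=\partial_{x_1}b,\qquad b_2:=\partial_{x_2}b .
\]

\begin{lem}\label{ker}
The functions $b_0,b_1,b_2$ form a basis of $\ker\cA$. The only element of $\ker\cA$ orthogonal to $b$, $b_1$ and $b_2$ is zero.
\end{lem}

\begin{proof}
If $\cA z=0$, the vector $(z,z_x,\partial^{-1}(bz))$ solves a homogeneous linear $3\times3$ system of first order ODEs with smooth coefficients. It is determined by its value at $x=0$, so $\dim\ker\cA\leq3$.

The map $\cR$ depends on $(\al,\bt)$ only through $\sigma$, and $(\bt\partial_\al+\al\partial_\bt)\sigma=0$. Differentiating \eqref{Rb} with respect to the parameters, we obtain
\be\label{dirs}
\cA b_0=\cA b_1=\cA b_2=0,\qquad (b_0,b)=2\al,\qquad (b_1,b)=(b_2,b)=0 .
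\ee
The functions $b_1,b_2$ are linearly independent. Indeed, their primitives vanishing at infinity are
\[
\partial_{x_1}\theta=2\al^2\bt|\tau|^{-2}\cos(\al y_1)\cosh(\bt y_2),\qquad
\partial_{x_2}\theta=-2\al\bt^2|\tau|^{-2}\sin(\al y_1)\sinh(\bt y_2);
\]
neither is identically zero, and only the second vanishes at $y_1=0$. By \eqref{dirs}, $b_0$ is not in the span of $b_1,b_2$, so we have a basis. By \eqref{dirs} again, an element of $\ker\cA$ orthogonal to $b$ lies in that span, and the last assertion follows.
\end{proof}

\begin{prop}\label{coer}
For all $t,x_1,x_2\in\R$ and $z\in H^2(\R)$,
\be\label{Coer}
\|z\|_{H^2}\leq K\big(\|\cA z\|+|(z,b)|+|(z,b_1)|+|(z,b_2)|\big).
\ee
\end{prop}

\begin{proof}
By translation, it suffices to consider the family \eqref{fam}. If no constant works, there are $s_k\to s$ and $z_k$ with $\|z_k\|_{H^2}=1$ for which the sum in \eqref{Coer}, computed at the phase $s_k$, tends to zero. By continuity in the phase, the same is true at the fixed phase $s$, which we use from now on. Any weak limit point of $(z_k)$ in $H^2$ lies in $\ker\cA$ and is orthogonal to $b,b_1,b_2$. Hence $z_k\rightharpoonup0$ by Lemma \ref{ker}, and Rellich's theorem gives
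\be\label{loc}
\|Vz_k\|+\|Vz_k'\|\to0\qquad\hbox{for every continuous $V$ vanishing at $\pm\infty$.}
\ee
In particular, $\|bz_k\|_{L^1}\leq\||b|^{1/2}\|\,\||b|^{1/2}z_k\|\to0$, so the nonlocal term in \eqref{A} tends to zero in $L^2$. The coefficient of $z$ in \eqref{A} has limit $2\bt^2+\sigma=\rho$ at $\pm\infty$. Thus $\cA z_k\to0$ and \eqref{loc} imply $\|z_k''+mz_k'+\rho z_k\|\to0$. We expand this norm and integrate the cross term by parts, using $m'=b^2$:
\[
\|z_k''+mz_k'+\rho z_k\|^2=\|z_k''+\rho z_k\|^2+\int_\R m^2(z_k')^2-\int_\R b^2\big((z_k')^2+\rho z_k^2\big).
\]
Since $b$ and $m^2-4\bt^2$ vanish at $\pm\infty$, we deduce from \eqref{loc} that
\[
\|z_k''+\rho z_k\|^2+4\bt^2\|z_k'\|^2\to0 .
\]
But $(\rho-\xi^2)^2+4\bt^2\xi^2\geq K^{-1}(1+\xi^2)^2$ for $\xi\in\R$. By Plancherel's theorem $\|z_k\|_{H^2}\to0$, a contradiction.
\end{proof}

\begin{cor}\label{equiv}
There exist $\ve_0>0$ and $K_0\geq1$, depending only on $\al,\bt$, with the following property. If $t,x_1,x_2\in\R$ and $q=b+z$ with $\|z\|_{H^2}\leq\ve_0$, then the quantity
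\be\label{D}
\cD:=\|\cR[q]\|+|M[q]-4\bt|+|(z,b_1)|+|(z,b_2)|
\ee
satisfies $K_0^{-1}\|z\|_{H^2}\leq\cD\leq K_0\|z\|_{H^2}$.
\end{cor}

\begin{proof}
The upper bound follows from \eqref{Taylor} and (i). From \eqref{Taylor} and \eqref{Coer} we have $\|z\|_{H^2}\leq K\cD+K\|z\|_{H^2}^2$, and the last term is absorbed if $\ve_0$ is small.
\end{proof}

\section{Lyapunov functional}\label{4}

Our Lyapunov functional is $\|\cR[q]\|^2$. Its conservation is proved by expanding the square.

\begin{lem}\label{square}
Identity \eqref{key} holds for every $q\in H^2(\R)$. Consequently, $\|\cR[q(t)]\|$ is constant along every $H^2$ solution of \eqref{q}.
\end{lem}

\begin{proof}
Write $\cR[q]=S+\sigma q$, where $S:=q_{xx}+mq_x+\frac32q^3+\frac12m^2q$ and $m=m[q]$. Then
\begin{align*}
S^2={}&q_{xx}^2+\tfrac94q^6+\tfrac14m^4q^2+2mq_xq_{xx}+3q^3q_{xx}\\
&+m^2(q_x^2+qq_{xx})+3mq^3q_x+m^3qq_x+\tfrac32m^2q^4 .
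\end{align*}
Using $m_x=q^2$, this becomes
\[
S^2=q_{xx}^2-10q^2q_x^2+2q^6+\Big(mq_x^2+3q^3q_x+m^2qq_x+\tfrac14mq^4+\tfrac12m^3q^2+\tfrac1{20}m^5\Big)_x .
\]
In the same way,
\[
qS=-q_x^2+q^4+\Big(qq_x+\tfrac12mq^2+\tfrac16m^3\Big)_x .
\]
Now $q$ and $q_x$ vanish at $\pm\infty$, while $m\to\pm\frac12M[q]$. Therefore
\[
\|S\|^2=F[q]+\frac{M[q]^5}{320},\qquad (q,S)=-E[q]+\frac{M[q]^3}{24}.
\]
Since $\|\cR[q]\|^2=\|S\|^2+2\sigma(q,S)+\sigma^2M[q]$, we obtain \eqref{key}. The last assertion follows from the conservation of the functionals \eqref{MEF}.
\end{proof}

The next two remarks are not used in the proof of Theorem \ref{MT}.

\begin{rem}
By \eqref{Rb} and \eqref{key}, the breather is a \emph{global} minimizer of the functional \eqref{H} among $H^2$ functions of mass $4\bt$. Moreover, expanding \eqref{key} to second order shows that the quadratic form $\mathcal Q$ studied in \cite[Section 4]{AM} is
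\[
\mathcal Q[z]=\|\cA z\|^2-2\bt\rho\,(z,B_{\al,\bt})^2 .
\]
This explains why it has exactly one negative direction.
\end{rem}

\begin{rem}\label{Lax}
The conservation of $\|\cR[q]\|$ can also be checked without knowing that of $E$ and $F$. Set
\[
Lv:=v_x+q\,\partial^{-1}(qv),\qquad Tv:=v_t+v_{xxx}+3q(qv)_x .
\]
Up to normalization, this is the formal Lax pair of mKdV described in \cite{LTHC}, and \eqref{q} reads $Tq=0$. Suppose that $q,v$ are smooth with values in $H^\infty(\R)$ and that $Tq=Tv=0$. Then $(qv)_t=-(q_{xx}v-q_xv_x+qv_{xx}+3q^3v)_x$, so $n:=\partial^{-1}(qv)$ satisfies $n_t+n_{xxx}+3q^2n_x=3q_xv_x$. Hence
\[
T(qn)=6qq_xv_x+3(qq_x)_xv=-T(v_x),
\]
that is, $T(Lv)=0$. Now $Lq=q_x+mq$ and $\cR[q]=L^2q+(\sigma+\frac18M[q]^2)q$, so $T\cR[q]=0$. This linear equation preserves the $L^2$ norm, because $v\mapsto v_{xxx}+3q(qv)_x$ is skew-symmetric.
\end{rem}

\section{Proof of the Main Theorem}\label{5}

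We can now state and prove the quantitative form of Theorem \ref{MT}.

\begin{thm}[$H^2$-stability]\label{T1}
For every $\al,\bt>0$ there are constants $\eta_0,A_0,K>0$ with the following property. Let $0<\eta<\eta_0$, and let $u$ be the solution of \eqref{mKdV} whose initial datum $u_0\in H^2(\R)$ satisfies
\[
\|u_0-B_{\al,\bt}(0,\cdot\,;0,0)\|_{H^2}\leq\eta .
\]
Then there are functions $x_1,x_2\in C^1(\R)$, with $x_1(0)=x_2(0)=0$, such that for all $t\in\R$,
\be\label{concl}
\|u(t)-B_{\al,\bt}(t,\cdot\,;x_1(t),x_2(t))\|_{H^2}\leq A_0\eta,\qquad |x_1'(t)|+|x_2'(t)|\leq KA_0\eta .
\ee
\end{thm}

\begin{proof}
Let $q=u/\sqrt2$. The first two terms of \eqref{D} are constant in time. We choose the shifts so that the other two are constant as well.

\medskip

\noindent{\bf Modulation.} For $t\in\R$ and $X=(x_1,x_2)\in\R^2$, put
\[
z(t,X):=q(t)-b(t,\cdot\,;X),\qquad J_j(t,X):=\big(z(t,X),b_j(t,\cdot\,;X)\big),\quad j=1,2,
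\]
and consider the open set $\Omega:=\{(t,X):\|z(t,X)\|_{H^2}<\ve_0\}$. Both $q$ and $b$ solve \eqref{q}, and in particular $q\in C(\R;H^2)\cap C^1(\R;H^{-1})$. Hence $J=(J_1,J_2)$ is of class $C^1$, with
\begin{align*}
\partial_tJ_j&=\big(z_{xx}+2(b+z)^3-2b^3,\ \partial_xb_j\big)+(z,\partial_tb_j),\\
\partial_{x_k}J_j&=-(b_j,b_k)+(z,\partial_{x_k}b_j).
\end{align*}
The Gram matrix of $b_1,b_2$ is invertible by Lemma \ref{ker}, and its inverse is uniformly bounded because the family \eqref{fam} is compact. After decreasing $\ve_0=\ve_0(\al,\bt)$, the same holds for the matrix $\partial_XJ$ on $\Omega$. Also, $|\partial_tJ|\leq K\|z\|_{H^2}$ on $\Omega$. The vector field
\[
Y:=-(\partial_XJ)^{-1}\partial_tJ
\]
is thus well defined on $\Omega$ and satisfies $|Y|\leq K\|z\|_{H^2}$. By the formulas above, $Y$ and $\partial_XY$ are continuous.

Set $A_0:=K_0^2$ and $\eta_0:=\ve_0/A_0$. Since $\|z(0,0)\|_{H^2}\leq\eta/\sqrt2<\ve_0$, the problem
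\[
X'=Y(t,X),\qquad X(0)=0,
\]
has a maximal solution with graph in $\Omega$, defined on an open interval $I\ni0$. By construction, $J(t,X(t))$ is constant on $I$.

\medskip

\noindent{\bf Conclusion.} Let $\cD(t)$ be the quantity \eqref{D} for $q(t)$ and the shifts $X(t)$. It is constant on $I$, by Lemma \ref{square}, the conservation of mass and the choice of $X$. Applying Corollary \ref{equiv} at times $t$ and $0$, we get
\be\label{final}
\|z(t,X(t))\|_{H^2}\leq K_0\cD(t)=K_0\cD(0)\leq\frac{A_0\eta}{\sqrt2}<\frac{\ve_0}{\sqrt2},\qquad t\in I,
\ee
and therefore $|X'|\leq KA_0\eta$ on $I$. If $I$ had a finite endpoint $t_*$, then $X(t)$ would have a limit $X_*$ as $t\to t_*$. By \eqref{final} we would have $(t_*,X_*)\in\Omega$, and the solution could be continued past $t_*$. Hence $I=\R$. Since $u-B_{\al,\bt}=\sqrt2\,z$, both estimates in \eqref{concl} follow.
\end{proof}

\end{document}
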